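\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{none}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\DMeffk}{\mathrm{DM}^{\mathrm{eff}}(k)}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\LAlb}{\mathrm{LAlb}}
\newcommand{\RPic}{\mathrm{RPic}}
\newcommand{\NS}{\mathrm{NS}}
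\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Mr}{M_{\geq 1}}

\begin{document}
\title{A short computation of the Nisnevich derived Albanese}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park showed that the derived Albanese of a smooth scheme over an algebraically closed field, formed in effective Nisnevich motives, is a functorial extension of the Albanese scheme by a dual of the N\'eron--Severi group.
We give a short proof, with integral coefficients and in every characteristic.
The Jacobian of one curve replaces alterations, simplicial Picard schemes and $h$-descent, and the extension is obtained by dualizing the Albanese morphism twice.
\end{abstract}
\maketitle

\section{Introduction}

Barbieri-Viale and Kahn \cite{BVK} attached a \emph{derived Albanese} to every smooth variety over a perfect field.
Their construction takes place in \'etale motives, where the exponential characteristic is invertible.
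Over an algebraically closed field $k$, Park \cite{Park} proposed an integral version in Voevodsky's category $\DMeffk$ of effective Nisnevich motives.
With $D:=\uHom(-,\bZ(1)[2])$, it is
\[
\LAlb(X):=\tau_{\geq 0}D(D(M(X))),
\]
the truncation being taken for the homotopy $t$-structure.

The purpose of this note is to give a simpler proof of the main result of \cite{Park}.

\begin{thm}[Theorem \ref{main}]
\label{intro}
Let $X$ be a smooth separated scheme of finite type over $k$, with Albanese scheme $\Alb(X)$ and N\'eron--Severi group $\NS(X)$.
Put $\NS^*(X):=\uHom(\NS(X),\bZ(1)[1])$.
In $\DMeffk$ there is a distinguished triangle, functorial in $X$,
\[
\NS^*(X)[1]\to \LAlb(X)\to \Alb(X)\to \NS^*(X)[2].
\]
\end{thm}

The \'etale analogue is \cite[Theorem 9.2.2]{BVK}.
For projective $X$, Kahn and Sujatha \cite[Section 6]{KS} studied the Nisnevich dual of an abelian variety and compared the double duals of $M(X)$ and $\Alb(X)$, as we do below.
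The main difficulty is the non-proper case in positive characteristic, where a smooth compactification is not available.
Park treats it with de Jong's alterations, the Picard scheme of a simplicial compactification, $h$-descent for $\bG_m$ and Bloch's localization theorem.
He then identifies the resulting $1$-motive with the Cartier dual of the Albanese variety, and checks functoriality at each stage.

We use none of these tools and no result of \cite{Park}.
We do borrow two ideas from that paper: testing transfers on rational points \cite[Proposition 2.15]{Park}, and exchanging two variables by adjunction \cite[Proposition 7.4]{Park}.
The geometry in Section \ref{sec:corr} is classical in substance, and we include its proofs.
Park's result on Nisnevich descent is independent of Theorem \ref{intro} and is not revisited here.

\begin{none}
\emph{Outline of the proof.}
Write $M^\dagger:=\tau_{\geq 0}D(M)$, so that $\LAlb(X)=M(X)^{\dagger\dagger}$.
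In Section \ref{sec:corr} we show that divisorial correspondences on $X\times T$ do not change when $T$ is replaced by its abelian Albanese variety $A_T$.
In motivic terms, the reduced dual of $M(T)$ differs from $A_T^\vee$ only by constant sheaves.
By Section \ref{sec:hom}, semi-abelian varieties do not see constant sheaves in the relevant degrees.
In Section \ref{sec:pic} this lets us read off from the universal property of the Albanese morphism that the cone of
\[
\Alb(X)^\dagger\to M(X)^\dagger
\]
is $\NS(X)$.
In Section \ref{sec:dual} we dualize once more and check that $\Alb(X)\to\Alb(X)^{\dagger\dagger}$ is an isomorphism.
Both morphisms are natural in $X$ by construction.
\end{none}

\begin{none}
\emph{Notations and convention.}
\begin{enumerate}
\item The field $k$ is algebraically closed, and $Sm/k$ is the category of smooth separated $k$-schemes of finite type.
\item A \emph{pointed variety} is a connected object of $Sm/k$ with a chosen $k$-point. Algebraic groups are pointed by $0$, and $\Mor_*$ denotes pointed morphisms.
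\item For a pointed variety $X$ we write $M(X)=\bZ\oplus\Mr(X)$ for the splitting given by the point.
\item $\Pic^0(X)\subset\Pic(X)$ is generated by the classes $\cL_t-\cL_{t'}$, where $T\in Sm/k$ is connected, $\cL\in\Pic(X\times T)$ and $t,t'\in T(k)$. We have $\NS(X)=\Pic(X)/\Pic^0(X)$.
\item $\Hom$ and $\uHom$ are taken in $\DMeffk$. The homology sheaves of $M$ are denoted by $h_i(M)$, and $M$ is \emph{$t$-positive} if they vanish for $i<0$.
\end{enumerate}
\end{none}

\section{Divisorial correspondences}
\label{sec:corr}

This section contains the geometric part of the proof. No motives appear in it.

\begin{none}
\label{serre}
Let $T$ be a pointed variety.
By Serre \cite{Ser}, there is a pointed morphism $a\colon T\to G_T$ to a semi-abelian variety such that every pointed morphism from $T$ to a semi-abelian variety is the composite of $a$ with a unique homomorphism.
The quotient $A_T$ of $G_T$ by its maximal torus has the same property with respect to abelian varieties.

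For a pointed morphism $f$ from $T$ to a commutative group, put
\[
f_m(t_1,\dots,t_m):=f(t_1)+\dots+f(t_m).
\]
Then $a_m\colon T^m\to A_T$ is dominant for large $m$.
Indeed, the closures of the images form an increasing chain of irreducible subsets.
Its last member is stable under addition, hence is an abelian subvariety, and it equals $A_T$ by universality.
\end{none}

The next lemma is a special case of base change for Albanese varieties, see \cite[Theorem A]{ACMV} for the general statement.

\begin{lem}
\label{basechange}
Let $T$ be a pointed variety, $F/k$ a finitely generated field extension, and $J$ an abelian variety over $F$.
Then composition with $a$ is a bijection
\[
\Mor_*((A_T)_F,J)\xrightarrow{\sim}\Mor_*(T_F,J).
\]
\end{lem}
\begin{proof}
Put $A:=A_T$ and fix $m\geq 1$ such that $a_m$ is dominant.
A pointed morphism $g\colon A_F\to J$ is a homomorphism, so $ga$ determines $ga_m$ and hence $g$.

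Conversely, let $f\colon T_F\to J$ be pointed, and let $\Gamma_F\subset A_F\times_F J$ be the schematic image of $(a_m,f_m)$.
It is geometrically integral because $T_F^m$ is.
Choose an integral $k$-variety $S$ with function field $F$ over which $J$ extends to an abelian scheme $\cJ$ and $f$ to a pointed $S$-morphism $T\times S\to\cJ$.
Let $\Gamma\subset A\times\cJ$ be the closure of $\Gamma_F$.
After shrinking $S$, every fiber $\Gamma_s$ is geometrically integral and the image of $T^m$ is dense in it \cite[IV, 9.7.7 and 9.6.1]{EGA}.

Take $s\in S(k)$.
Then $f_s=g_sa$ for a homomorphism $g_s\colon A\to\cJ_s$, so $\Gamma_s$ is the graph of $g_s$.
The projection $\Gamma\to A\times S$ is thus a morphism of proper $S$-schemes which is an isomorphism over $s$.
It is therefore a closed immersion over a neighborhood of $s$ \cite[III, 4.6.7]{EGA}.
So $\Gamma_F\to A_F$ is a dominant closed immersion, that is, an isomorphism.
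Hence $\Gamma_F$ is the graph of a morphism $g$ with $ga_m=f_m$.
Setting all variables but one equal to the base point gives $ga=f$.
\end{proof}

The following construction is the one behind Artin's elementary fibrations \cite[XI, 3.3]{SGA4}.

\begin{lem}
\label{curve}
Let $X\in Sm/k$ be connected of dimension $n\geq 1$.
Then $X$ is birational to the total space of a smooth projective family of curves $\cC\to S$ with geometrically connected fibers and with a section, where $S$ is open in $\bA^{n-1}$.
\end{lem}
\begin{proof}
Let $\overline X\subset\bP^N$ be a normal projective model of $k(X)$.
Its singular locus has dimension at most $n-2$.
By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, general linear forms $l_1,\dots,l_{n-1}$ cut out transversally a smooth connected curve $C_0$ in the smooth locus of $\overline X$.
Choose a linear form $l_0$ that is not identically zero on $C_0$, and consider
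\[
\{(x,u)\in\overline X\times\bA^{n-1} : l_i(x)=u_il_0(x)\text{ for }1\leq i\leq n-1\}\to\bA^{n-1}.
\]
This morphism is projective, its fiber over $0$ is $C_0$, and it is smooth along $C_0$ by the Jacobian criterion.
So it restricts to a smooth family of curves $\cC\to S$ over a neighborhood $S$ of $0$.
By Stein factorization all geometric fibers are connected, since $C_0$ is.
In particular $\cC$ is integral, and its nonempty open subset $\{l_0\neq0\}$ projects isomorphically onto an open subset of $\overline X$.
Any point of the nonempty set $C_0\cap\{l_0=0\}$ gives a section.
\end{proof}

\begin{df}
For connected $X,T\in Sm/k$, the group of \emph{divisorial correspondences} is the cokernel $\DC(X,T)$ of $\Pic(X)\oplus\Pic(T)\to\Pic(X\times T)$.
\end{df}

The next statement belongs to the classical theory of the Picard variety, as does the use of a generic curve in its proof; compare \cite[Chapters VI and VIII]{Lang}.

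\begin{prop}
\label{corr}
For pointed varieties $X$ and $T$, the pullback
\[
\DC(X,A_T)\to\DC(X,T)
\]
is bijective.
\end{prop}
\begin{proof}
We may assume $n:=\dim X\geq1$.
Let $C$ be the generic fiber of the family in Lemma \ref{curve}.
It is a curve over $F:=k(\bA^{n-1})$, and its function field is $K:=k(X)$.
Let $J$ be its Jacobian.
By Lemma \ref{basechange}, it is enough to identify $\DC(X,Y)$ with $\Mor_*(Y_F,J)$, naturally in the pointed variety $Y$.

Let $V$ and $W$ be smooth geometrically connected varieties over a field $E$.
A prime divisor of $V\times_EW$ that does not dominate $V$ is the pullback of a prime divisor of $V$.
This gives an exact sequence
\[
\Pic(V)\to\Pic(V\times_EW)\to\Pic(W_{E(V)})\to0.
\]
We apply it three times.
For $\bA^{n-1}\times Y$, it shows that $\Pic(Y)=\Pic(\bA^{n-1}\times Y)$ maps onto $\Pic(Y_F)$.
For $X\times Y$ and for $C\times_FY_F$, it then gives
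\[
\DC(X,Y)\simeq\frac{\Pic(Y_K)}{\operatorname{im}\Pic(Y_F)}\simeq\frac{\Pic(C\times_FY_F)}{\operatorname{im}(\Pic(C)\oplus\Pic(Y_F))}.
\]
Since $C$ has a rational point, the last group is $\Pic_{C/F}(Y_F)/\Pic_{C/F}(F)$ by \cite[8.1, Proposition 4]{BLR}.
As $Y_F$ is pointed and connected, this is $\Mor_*(Y_F,J)$.
\end{proof}

\begin{none}
\label{base}
We also need the theorem of the base: \emph{$\NS(X)$ is finitely generated for every $X\in Sm/k$}, see \cite{Kahn}.
Here is how it follows from the Lang--N\'eron theorem.

Passing to a dense open subscheme induces a surjection on $\Pic$ with finitely generated kernel, and a surjection on $\Pic^0$.
So the assertion is birational, and we may take $X=\cC$ as in Lemma \ref{curve}.
With the notation of the last proof, $\Pic(\cC)=\Pic(C)\simeq\bZ\oplus J(F)$ because $\Pic(S)=0$.
The Lang--N\'eron theorem \cite[Theorem 2.1]{Con} provides an abelian variety $B$ over $k$ and a homomorphism $\theta\colon B_F\to J$ such that $J(F)/\theta(B(k))$ is finitely generated.
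The line bundle on $C\times_FB_F$ classified by $\theta$ extends to $\cC\times B$, so $\theta(B(k))\subset\Pic^0(\cC)$.
\end{none}

\section{Homomorphisms and extensions}
\label{sec:hom}

In this section we fix the standard facts about $\DMeffk$ that we use, and prove three elementary statements.

\begin{none}
\label{facts}
Recall from \cite[Lectures 13 and 14]{MVW} and \cite{CD} that the heart of $\DMeffk$ consists of the homotopy invariant Nisnevich sheaves with transfers.
The sheaf $h_i(M)$ is associated with the presheaf $T\mapsto\Hom(M(T)[i],M)$, and the $h_i$ detect isomorphisms.
Every $M(T)$ is $t$-positive.
For $E$ in the heart we have
\[
\Hom(M(T),E[i])=H^i_{Nis}(T,E)=H^i_{Zar}(T,E).
\]
The heart contains the constant sheaves, and also the semi-abelian varieties \cite[Lemma 1.4.4]{BVK}, \cite{Org}.
We use the following facts.
\begin{enumerate}
\item Constant sheaves and abelian varieties have no higher cohomology on any $T\in Sm/k$, since they are flasque for the Zariski topology. For abelian varieties this is Weil's theorem that rational maps from $T$ to them are morphisms.
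\item $H^i(T,\bG_m)=0$ for $i\geq2$, by the divisor sequence.
\item For connected $X,T\in Sm/k$, every unit on $X\times T$ is a unit on $X$ times a unit on $T$ (Rosenlicht \cite{Ros}).
\item $\Mr(\bG_m)=\bZ(1)[1]\simeq\bG_m$ by \cite[Theorem 4.1]{MVW}. Hence $D(\bZ)=\bG_m[1]$. For connected $T$ we have $\cO^*(T\times\bG_m)=\cO^*(T)\oplus\bZ$ and $\Pic(T\times\bG_m)=\Pic(T)$. So the identity of $\bG_m$ gives an isomorphism $\bZ\simeq\uHom(\bG_m,\bG_m)$, and $D(\bG_m)\simeq\bZ[1]$.
\item If $G$ is a semi-abelian variety with maximal torus $R\simeq\bG_m^r$, then $0\to R\to G\to G/R\to0$ is exact in the heart, by Hilbert's Theorem 90 and Lemma \ref{transfers} below.
\end{enumerate}
Finally, adjunction gives natural isomorphisms
\begin{equation}
\label{swap}
\Hom(M,D(N)[i])\simeq\Hom(M\otimes N,\bG_m[i+1])\simeq\Hom(N,D(M)[i]).
\end{equation}
\end{none}

\begin{lem}
\label{transfers}
Let $E'$ and $E$ be presheaves with transfers.
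Assume that a section of $E$ is zero whenever it vanishes at all $k$-points.
Then every morphism $\varphi\colon E'\to E$ of presheaves of abelian groups commutes with transfers.
\end{lem}
\begin{proof}
Let $Z$ be a finite correspondence from $T$ to $Y$, and let $t\in T(k)$.
Since $k$ is algebraically closed, $Z\circ t$ is a linear combination of $k$-points of $Y$.
Hence $t^*Z^*\varphi=\varphi\,t^*Z^*=t^*\varphi Z^*$.
As $t$ is arbitrary, $Z^*\varphi=\varphi Z^*$.
\end{proof}

The assumption holds for constant sheaves and for group schemes locally of finite type over $k$, and it is stable under extensions.
In particular, morphisms in $\DMeffk$ between semi-abelian varieties are just homomorphisms.
So for a pointed variety $X$ and a semi-abelian variety $H$, the universal property of $a\colon\Mr(X)\to G_X$ reads
\begin{equation}
\label{universal}
a^*\colon\Hom(G_X,H[i])\xrightarrow{\sim}\Hom(\Mr(X),H[i])\qquad(i\leq0),
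\end{equation}
both groups being zero for $i<0$.

\begin{prop}
\label{constant}
Let $G$ be a semi-abelian variety and $\Lambda$ a constant sheaf.
Then $\Hom(G,\Lambda[i])=0$ for $i\leq1$.
\end{prop}
\begin{proof}
This is clear for $i<0$, and for $i=0$ it holds because $G$ is connected.
Let $0\to\Lambda\to E\to G\to0$ be an extension in the heart.
Since $H^1(G,\Lambda)=0$, the identity of $G$ lifts to a morphism $s\colon G\to E$ of sheaves of sets, and we may arrange $s(0)=0$.
Then $s(x+y)-s(x)-s(y)$ is a section of $\Lambda$ over $G\times G$ vanishing at the origin, so it is zero.
By Lemma \ref{transfers}, $s$ splits the extension.
\end{proof}

\begin{lem}
\label{truncate}
Let $M'\xrightarrow{u}M\xrightarrow{v}M''\xrightarrow{w}M'[1]$ be a distinguished triangle with $h_0(w)=0$.
Then there is a distinguished triangle
\[
\tau_{\geq0}M'\xrightarrow{\tau_{\geq0}u}\tau_{\geq0}M\xrightarrow{\tau_{\geq0}v}\tau_{\geq0}M''\to(\tau_{\geq0}M')[1].
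\]
If $M'$ is $t$-positive, the hypothesis is automatic and the last arrow is $\tau_{\geq0}w$.
\end{lem}
\begin{proof}
Let $Q$ be a cone of $\tau_{\geq0}u$; it is $t$-positive.
Extend the canonical morphisms $\tau_{\geq0}M'\to M'$ and $\tau_{\geq0}M\to M$ to a morphism of triangles, with third component $q\colon Q\to M''$.
By the five lemma, $h_i(q)$ is invertible for $i>0$.
So is $h_0(q)$, since its source and target are both the cokernel of $h_0(u)$.
Thus $q$ identifies $Q$ with $\tau_{\geq0}M''$.
The arrows are as stated because a morphism from a $t$-positive object to $M''$ lifts uniquely to $\tau_{\geq0}M''$.
\end{proof}

\section{Structure of the derived Picard}
\label{sec:pic}

We now compute the cone of the dual of the Albanese morphism.

\begin{none}
\label{P}
Put $\RPic(T):=D(M(T))$.
By \ref{facts}(2), its homology lies in degrees $0$ and $1$.
In particular $\RPic(T)=M(T)^\dagger$.
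If $T$ is a pointed variety, then
\[
\RPic(T)=\bG_m[1]\oplus P(T),\qquad\text{where }P(T):=D(\Mr(T)).
\]
For a second pointed variety $X$, \eqref{swap} and \ref{facts}(2),(3) give
\begin{equation}
\label{PDC}
\Hom(\Mr(X),P(T)[i])=
\begin{cases}
\DC(X,T)&\text{if }i=0,\\
0&\text{if }i\neq0.
\end{cases}
\end{equation}

Let $A$ be an abelian variety.
For $Y\in Sm/k$, the units on $Y\times A$ come from $Y$, and $\Pic(Y\times A)/\Pic(Y)=\Pic_{A/k}(Y)$.
So $P(A)$ lies in the heart, and its underlying sheaf is the Picard scheme $\Pic_{A/k}$.
By Lemma \ref{transfers}, the inclusion of the identity component is a morphism $A^\vee\to P(A)$ in $\DMeffk$.
\end{none}

\begin{prop}
\label{key}
For pointed varieties $X$ and $T$ and for $i\leq0$, the homomorphism
\[
a^*\colon\Hom(G_X,P(T)[i])\to\Hom(\Mr(X),P(T)[i])
\]
is bijective.
\end{prop}
\begin{proof}
Let $N$ be a cone of the composite $\pi\colon A_T^\vee\to P(A_T)\to P(T)$.
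For every pointed variety $Y$ and every integer $j$, we claim that
\begin{equation}
\label{pi}
\pi_*\colon\Hom(\Mr(Y),A_T^\vee[j])\xrightarrow{\sim}\Hom(\Mr(Y),P(T)[j]).
\end{equation}
For $j\neq0$ both sides vanish, by \ref{facts}(1) and \eqref{PDC}.
For $j=0$ this is the composite
\[
\Mor_*(Y,A_T^\vee)=\DC(Y,A_T)\to\DC(Y,T),
\]
which is bijective by Proposition \ref{corr}.

It follows that $\Hom(\Mr(Y)[j],N)=0$, so $\Hom(M(Y)[j],N)=\Hom(\bZ[j],N)$ for all connected $Y$.
Thus every $h_j(N)$ is a constant sheaf.
Only $h_0(N)$ and $h_1(N)$ can be nonzero, so Proposition \ref{constant} gives $\Hom(G_X,N[j])=0$ for $j\leq0$.
Hence, for $i\leq0$, the left vertical arrow is bijective in the commutative square
\[
\begin{tikzcd}
\Hom(G_X,A_T^\vee[i])\ar[r,"a^*"]\ar[d,"\pi_*"']&\Hom(\Mr(X),A_T^\vee[i])\ar[d,"\pi_*"]\\
\Hom(G_X,P(T)[i])\ar[r,"a^*"]&\Hom(\Mr(X),P(T)[i]).
\end{tikzcd}
\]
The right arrow is bijective by \eqref{pi}, and the top arrow by \eqref{universal}.
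\end{proof}

\begin{prop}
\label{points}
For a pointed variety $X$, the homomorphism
\[
a^*\colon\Hom(G_X,\bG_m[1])\to\Hom(\Mr(X),\bG_m[1])=\Pic(X)
\]
is injective, with image $\Pic^0(X)$.
\end{prop}
\begin{proof}
An element $e$ of the source is the class of an extension $0\to\bG_m\to E\to G_X\to0$ in the heart.
As a $\bG_m$-torsor over $G_X$, the sheaf $E$ is representable.
It is then a commutative algebraic group extending $G_X$ by $\bG_m$, so it is a semi-abelian variety.
It carries the usual transfers by Lemma \ref{transfers}.
If $a^*e=0$, then $a$ lifts to $\Mr(X)\to E$.
By \eqref{universal} this lift comes from a morphism $G_X\to E$, which splits the extension.
Hence $a^*$ is injective.

Let $R$ be the maximal torus of $G_X$.
By \ref{facts}(4) we have $\Hom(R,\bG_m[1])=0$, so $e$ comes from a morphism $e'\colon A_X\to\bG_m[1]$.
Let $\xi\in\Pic(A_X)$ be the composite of $e'$ with $M(A_X)\to A_X$.
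For a morphism $y\colon Y\to A_X$, the class $y^*\xi=e'\circ y$ is additive in $y$.
So $\xi$ is translation invariant, and therefore algebraically trivial \cite[\S8]{Mum}.
Its pullback $a^*e$ lies in $\Pic^0(X)$.

Conversely, let $T$ be a pointed variety, $\cL\in\Pic(X\times T)$ and $t,t'\in T(k)$.
By Proposition \ref{key}, the morphism $\Mr(X)\otimes\Mr(T)\to\bG_m[1]$ defined by $\cL$ factors through $G_X\otimes\Mr(T)$.
Composing with $[t]-[t']\colon\bZ\to\Mr(T)$ yields a preimage of $\cL_t-\cL_{t'}$.
\end{proof}

\begin{thm}
\label{cone}
For a pointed variety $X$, consider $a^\dagger\colon G_X^\dagger\to P(X)$.
Then $h_i(a^\dagger)$ is an isomorphism for $i\neq0$, and $h_0(a^\dagger)$ is injective.
The cokernel of $h_0(a^\dagger)$ is the constant sheaf with value $\NS(X)$, the quotient map being $\Pic(X)\to\NS(X)$ on $k$-points.
\end{thm}
\begin{proof}
Both objects are $t$-positive, so let $i\geq0$.
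Let $T$ be a pointed variety.
Since $M(T)[i]$ is $t$-positive, we may replace $G_X^\dagger$ by $D(G_X)$ in
\[
\Hom(M(T)[i],G_X^\dagger)\to\Hom(M(T)[i],P(X)).
\]
By \eqref{swap} and \ref{P}, this homomorphism is then the direct sum of
\begin{align*}
\Hom(G_X,\bG_m[1-i])&\to\Hom(\Mr(X),\bG_m[1-i]),\\
\Hom(G_X,P(T)[-i])&\to\Hom(\Mr(X),P(T)[-i]).
\end{align*}
The second summand is bijective by Proposition \ref{key}.
The first is the part pulled back from $T=\Spec k$.
It is bijective for $i>0$ by \eqref{universal}, and injective with cokernel $\NS(X)$ for $i=0$ by Proposition \ref{points}.
Now sheafify in $T$.
\end{proof}

\section{Motivic double duals}
\label{sec:dual}

It remains to dualize Theorem \ref{cone}.
For $t$-positive $M$, the composite $M\to D(D(M))\to D(M^\dagger)$ lifts uniquely to a morphism
\[
\varepsilon_M\colon M\to M^{\dagger\dagger},
\]
which is natural in $M$.

\begin{prop}
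\label{bidual}
If $M$ is $\bZ$ or a semi-abelian variety, then $\varepsilon_M$ is an isomorphism.
\end{prop}
\begin{proof}
By \ref{facts}(4), the morphism $\bZ\to D(D(\bZ))$ is invertible.
Its dual is left inverse to $D(\bZ)\to D(D(D(\bZ)))$, so $\bG_m\to D(D(\bG_m))$ is invertible too.
All these duals are $t$-positive, which settles the case of $\bZ$ and of tori.

Let $A$ be an abelian variety.
Then $G_A=A$, and Theorem \ref{cone} identifies $A^\dagger$ with the kernel $A^\vee$ of $\Pic_{A/k}\to\NS(A)$.
Under this identification, a section $M(Y)\otimes A\to\bG_m[1]$ of $A^\dagger$ goes to the line bundle on $Y\times A$ obtained by composing with $M(A)\to A$.
Applied to the identity of $A^\vee$, this says that the evaluation pairing $A^\vee\otimes A\to\bG_m[1]$ pulls back to the Poincar\'e bundle on $A^\vee\times A$.
The morphism $\varepsilon_A$ is adjoint to the same pairing.
So, once $(A^\vee)^\dagger$ is identified with $A^{\vee\vee}$ in the same way, $\varepsilon_A$ is the morphism $A\to A^{\vee\vee}$ classifying the Poincar\'e bundle.
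This is an isomorphism \cite[\S13]{Mum}.

Finally, let $0\to R\to G\to A\to0$ be as in \ref{facts}(5).
Since $D(R)\simeq\bZ^r[1]$ has no $h_0$, Lemma \ref{truncate} turns the dual triangle into a distinguished triangle $A^\dagger\to G^\dagger\to R^\dagger\to A^\dagger[1]$.
Since $D(R^\dagger)\simeq R$ is $t$-positive, the same lemma then gives a distinguished triangle
\[
R^{\dagger\dagger}\to G^{\dagger\dagger}\to A^{\dagger\dagger}\to R^{\dagger\dagger}[1].
\]
We know that $\varepsilon_R$ and $\varepsilon_A$ are isomorphisms, so this is a short exact sequence in the heart.
By naturality of $\varepsilon$ and the five lemma, $\varepsilon_G$ is an isomorphism.
\end{proof}

\begin{none}
\label{albanese}
For $X\in Sm/k$, the Albanese scheme $\Alb(X)$ and the Albanese morphism
\[
\alpha_X\colon M(X)\to\Alb(X)
\]
are functorial in $X$ \cite{Ram}.
Choose a point on each connected component $X_j$ of $X$.
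Then $\alpha_X$ becomes the direct sum of the morphisms
\[
\mathrm{id}\oplus a\colon\bZ\oplus\Mr(X_j)\to\bZ\oplus G_{X_j}.
\]
We use this decomposition only to check properties of the natural morphisms $\alpha_X^\dagger$ and $\varepsilon_{\Alb(X)}$.
\end{none}

\begin{thm}
\label{main}
For $X\in Sm/k$, there is a distinguished triangle in $\DMeffk$
\[
\NS^*(X)[1]\to\LAlb(X)\to\Alb(X)\to\NS^*(X)[2],
\]
functorial in $X$.
Its second arrow is $\varepsilon_{\Alb(X)}^{-1}\circ\alpha_X^{\dagger\dagger}$.
\end{thm}
\begin{proof}
By Theorem \ref{cone} and \ref{albanese}, there is a distinguished triangle
\begin{equation}
\label{pictriangle}
\Alb(X)^\dagger\xrightarrow{\alpha_X^\dagger}\RPic(X)\xrightarrow{\nu_X}\NS(X)\to\Alb(X)^\dagger[1],
\end{equation}
where $\Hom(\bZ,\nu_X)$ is the projection $\Pic(X)\to\NS(X)$.
Fix one such triangle for every $X$.

These triangles are contravariantly functorial.
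Indeed, a morphism $f\colon X\to Y$ gives a commutative square on the first arrows, by naturality of $\alpha$.
Complete it to a morphism of triangles, with third component $u\colon\NS(Y)\to\NS(X)$.
Applying $\Hom(\bZ,-)$ shows that $u$ is compatible with $f^*\colon\Pic(Y)\to\Pic(X)$.
A morphism of constant sheaves is determined by its effect on $k$-points, so $u=f^*$.

Applying $D$ to \eqref{pictriangle}, we get a functorial distinguished triangle
\[
\NS^*(X)[1]\to D(\RPic(X))\to D(\Alb(X)^\dagger)\to\NS^*(X)[2].
\]
By \ref{base} there is an exact sequence $0\to\bZ^r\to\bZ^s\to\NS(X)\to0$.
So $\NS^*(X)[1]=D(\NS(X))$ is the fiber of a morphism $\bG_m^s[1]\to\bG_m^r[1]$, and it is $t$-positive.
By Lemma \ref{truncate}, applying the functor $\tau_{\geq0}$ to all three arrows gives a distinguished triangle
\[
\NS^*(X)[1]\to\LAlb(X)\xrightarrow{\alpha_X^{\dagger\dagger}}\Alb(X)^{\dagger\dagger}\to\NS^*(X)[2],
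\]
which is again functorial.
By Proposition \ref{bidual} and \ref{albanese}, the natural morphism $\varepsilon_{\Alb(X)}\colon\Alb(X)\to\Alb(X)^{\dagger\dagger}$ is an isomorphism.
This proves the theorem.
\end{proof}

\end{document}
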